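\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wsec}{\overline{\sec}}
\newcommand{\tsec}{\widetilde{\sec}}
\newcommand{\tg}{\tilde g}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gp}{\dot\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Differentiable sphere theorems with density]{Differentiable sphere theorems for Riemannian manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the conclusion of Wylie's weighted $1/4$-pinched sphere theorem from homeomorphism to diffeomorphism, and weaken its hypothesis. Above an absolute pinching constant we prove a differentiable sphere theorem with no assumption on the oscillation of the density. In dimension four we prove the sharp topological theorem, for pointwise $1/4$-pinching and an arbitrary density. We also show that the pointwise differentiable $1/4$-pinched theorem is false for manifolds with density: every twisted sphere admits weighted pinching arbitrarily close to $1/2$.
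\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold with a smooth density $e^{-f}$. For an orthonormal pair $(V,U)$, Wylie \cite{Wyl15} defined the weighted sectional curvature
\[
\wsec_f^V(U)=\sec(V,U)+\Hess f(V,V)+df(V)^2 .
\]
An inequality for $\wsec_f$ is understood to hold for all orthonormal pairs. Much of the theory of positive curvature has been extended to this quantity \cite{KW17,KWY19}, which is also the curvature of a natural affine connection \cite{WY16}. In dimensions two and three, $\wsec_f>0$ already implies that $M$ is diffeomorphic to a spherical space form \cite[Theorem A]{KW17}, so we assume throughout that $n\ge4$.

Put $u=e^f$ and $\Theta=u_{\max}/u_{\min}$. After rescaling the metric, Wylie's sphere theorem \cite[Theorem 1.5]{Wyl15} says that a simply connected $M$ is homeomorphic to $S^n$ if
\[
\tfrac14\Theta^4<\wsec_f\le1 .
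\]
Kennard, Wylie and Yeroshkin \cite[Theorem 1.6]{KWY19} proved a second homeomorphism theorem, in which the upper and lower bounds may use different densities. For a single density their hypothesis reads $\frac14\Theta^4<e^{4f}\,\wsec_f\le1$. Other weighted homeomorphism theorems assume a bound on the unweighted curvature \cite{Wyl16} or on an injectivity radius \cite{EP26}. Our first result determines the smooth structure and lowers both exponents.

\begin{theorem}\label{DiffIntro}
Suppose that
\[
\tfrac14\Theta^{3/2}<\wsec_f\le1\qquad\text{or}\qquad \tfrac14\Theta^{3}<e^{4f}\,\wsec_f\le1 .
\]
Then $M$ is diffeomorphic to a spherical space form.
\end{theorem}

All of these hypotheses restrict $\Theta$. With a larger pinching constant the restriction can be dropped, for every normalization of this type at once.

\begin{theorem}\label{AbsIntro}
There is a constant $\delta_0<1$, independent of $n$, $f$ and $k$, with the following property. Suppose that $\delta_0\le e^{kf}\,\wsec_f\le1$ for some $k\in\mathbb R$.
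\begin{enumerate}
\item If $k\notin(0,2)$, in particular if $\delta_0\le\wsec_f\le1$, then $M$ is diffeomorphic to a spherical space form.
\item If $k$ is arbitrary and $M$ is simply connected, then $M$ is diffeomorphic to $S^n$.
\end{enumerate}
\end{theorem}

The value $k=1$ is that of the constant curvature spaces in \cite[Section 3]{Wyl15}, and for it $\Theta$ can be arbitrarily large. Indeed, on the unit sphere $u=a+x_{n+1}$ gives $e^f\,\wsec_f=a$ for every $a>1$.

Without a density, the theorem of Brendle and Schoen \cite{BS09} only requires pinching at each point separately. We call $(M,g,f)$ \emph{pointwise $\delta$-pinched} if $\delta K\le\wsec_f\le K$ for a positive continuous function $K$ on $M$. The next theorem makes no other assumption on $f$. In dimension four it gives the topological sphere theorem with the optimal constant, together with the case of equality.

\begin{theorem}\label{PointIntro}
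Let $(M,g,f)$ be simply connected and pointwise $\frac14$-pinched. Then either $f$ is constant and $(M,g)$ is homothetic to $\mathbb{CP}^{n/2}$ with the Fubini--Study metric, or the following hold.
\begin{enumerate}
\item $b_2(M)=0$.
\item If $n=4$, then $M$ is homeomorphic to $S^4$.
\end{enumerate}
If $(M,g,f)$ is pointwise $\delta$-pinched with $\delta>\frac{2n-1}{2n+5}$, then $M$ is a real homology sphere.
\end{theorem}

The strongest statement one could hope for is that strict pointwise $1/4$-pinching of $\wsec_f$ determines the smooth structure. This is false.

\begin{theorem}\label{ExoticIntro}
Let $\Sigma^n$ be a twisted sphere and let $\delta<\frac12$. Then $\Sigma$ has a metric and a density with $\delta\le e^f\,\wsec_f\le1$.
\end{theorem}

Every homotopy sphere of dimension at least six is a twisted sphere \cite{Sma62}, including those with no metric of positive scalar curvature \cite{Hit74}. In particular, the constant $\delta_0$ in Theorem \ref{AbsIntro}(2) cannot be smaller than $1/2$.

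\begin{remark}
We do not settle whether $\frac14<\wsec_f\le1$, with no factor of $\Theta$, forces a simply connected $M$ to be diffeomorphic to $S^n$, or even homeomorphic to it when $n\ge5$. We do not claim that the exponents in Theorem \ref{DiffIntro} are optimal, we have not computed $\delta_0$, and we do not treat the version of \cite{KWY19} with two densities.
\end{remark}

In Section 2 we express $\wsec_f$ in terms of the metric $e^{-f}g$. This reduces the differentiable theorems to gradient estimates for $f$ and known results on the Ricci flow. The estimates are proved in Sections 3 and 4. Section 5 contains a Bochner formula for $\wsec_f$ and the proof of Theorem \ref{PointIntro}. The examples are constructed in Section 6.

\section{The conformal change and the fundamental equations}

\subsection{The intermediate metric}
The involution $(g,f)\mapsto(e^{-2f}g,-f)$ preserves the sign of the weighted curvature \cite[Proposition 2.1]{Wyl15}. We work with the conformal metric that it fixes. Set
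\[
\tg=e^{-f}g,\qquad \phi=f/2 .
\]
Except in Section 5, inner products, norms, covariant derivatives and geodesics refer to $\tg$. Let $Z$ and $H$ be the gradient and Hessian of $\phi$ in $\tg$, and let $\tilde R$ and $\tsec$ be the curvature tensor and sectional curvature of $\tg$. Our sign convention is that $\tilde R_{1212}=\tsec(e_1,e_2)$. For a $\tg$-orthonormal pair define
\begin{equation}\label{Kdef}
\mathcal K(V,U)=\tsec(V,U)+H(V,V)-H(U,U)+\ip ZV^2+\ip ZU^2+|Z|^2 .
\end{equation}

\begin{proposition}\label{Conformal}
Let $v=e^{-\phi}V$ and $w=e^{-\phi}U$ be the corresponding $g$-unit vectors. Then $\mathcal K(V,U)=e^f\,\wsec_f^{\,v}(w)$.
\end{proposition}

\begin{proof}
The formulas for the conformal change $\tg=e^{-2\phi}g$ are
\begin{align*}
e^{-f}\,\tsec(V,U)&=\sec(v,w)+\Hess_g\phi(v,v)+\Hess_g\phi(w,w)\\
&\qquad+d\phi(v)^2+d\phi(w)^2-|d\phi|_g^2,\\
H&=\Hess_g\phi+2\,d\phi\otimes d\phi-|d\phi|_g^2\,g .
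\end{align*}
Hence $e^{-f}\mathcal K(V,U)=\sec(v,w)+2\Hess_g\phi(v,v)+4\,d\phi(v)^2$.
\end{proof}

We may thus regard $(\tg,\phi)$ as the data. The quantity $\mathcal K$ is unchanged when a constant is added to $\phi$, and it scales like $|Z|^2$ when $\tg$ is rescaled. Until the end of Section 4 we assume that
\begin{equation}\label{Pinch}
\delta\kappa\le\mathcal K\le\kappa,\qquad \tfrac14<\delta\le1,\qquad \eps=1-\delta,
\end{equation}
where $\kappa$ is a positive continuous function.

For a symmetric tensor $B$ write $(B\circ\tg)_{ijkl}=B_{ik}\tg_{jl}+B_{jl}\tg_{ik}-B_{il}\tg_{jk}-B_{jk}\tg_{il}$. Define an algebraic curvature tensor by
\begin{equation}\label{Sdef}
S=\tilde R+B\circ\tg,\qquad B=d\phi\otimes d\phi+\tfrac12|Z|^2\tg .
\end{equation}
Its sectional curvatures are $\frac12(\mathcal K(V,U)+\mathcal K(U,V))$, which is $e^f$ times the symmetrized weighted curvature of \cite{KW17}. They lie in $[\delta\kappa,\kappa]$, so
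\begin{equation}\label{secbound}
-2|Z|^2\le\tsec(V,U)\le\kappa-2\ip ZV^2-2\ip ZU^2 .
\end{equation}
Subtracting $\mathcal K(U,V)$ from $\mathcal K(V,U)$ shows that any two eigenvalues of $H$ differ by at most $\eps\kappa/2$. If $\eta$ is the average of the largest and the smallest eigenvalue, then
\begin{equation}\label{Hbound}
\|H-\eta\tg\|\le\eps\kappa/4 .
\end{equation}
Here and below, the norm of a tensor is the supremum of its absolute value on unit vectors. The letter $C$ and the symbol $O(\cdot)$ always involve absolute constants, which do not depend on $n$.

The tensor $S$ almost satisfies the second Bianchi identity.

\begin{lemma}\label{Bianchi}
For unit vectors, summing cyclically over $X,Y,W$,
\[
\sum_{\mathrm{cyc}}(\nabla_XS)(Y,W,U,V)=O(\eps\kappa|Z|).
\]
\end{lemma}

\begin{proof}
Let $N(X,Y,U)=(\nabla_XB)(Y,U)-(\nabla_YB)(X,U)$. By the Bianchi identity for $\tilde R$, the sum equals $\sum_{\mathrm{cyc}}\big(N(X,Y,U)\ip WV-N(X,Y,V)\ip WU\big)$. Differentiating $B$ gives
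\begin{align*}
N(X,Y,U)&=\ip ZY H(X,U)-\ip ZX H(Y,U)\\
&\qquad+H(X,Z)\ip YU-H(Y,Z)\ip XU .
\end{align*}
This expression is linear in $H$ and vanishes when $H$ is replaced by $\tg$. Now apply \eqref{Hbound}.
\end{proof}

\subsection{Reduction to a gradient estimate}
For an orthonormal four-frame and $\lambda,\mu\in[-1,1]$ put
\[
\mathcal I_{\lambda,\mu}(R)=R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}.
\]
We use the following results.
\begin{enumerate}
\item[(a)] If an algebraic curvature tensor $R$ has sectional curvatures in $[k_1,k_2]$, then $|R_{1234}|\le\frac23(k_2-k_1)$ for all orthonormal four-frames (Berger \cite{Ber60}).
\item[(b)] A closed manifold with $\mathcal I_{\lambda,\mu}>0$ for all four-frames and all $\lambda,\mu\in[-1,1]$ is diffeomorphic to a spherical space form (Brendle--Schoen \cite{BS09}).
\item[(c)] A closed simply connected manifold with $\mathcal I_{1,1}>0$ for all four-frames, that is, with positive isotropic curvature, is diffeomorphic to $S^n$.
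\end{enumerate}
Statement (c) is the simply connected case of a theorem of Brendle and Tsiamis \cite[Theorem 1.1]{BT26}. Earlier cases include $n=4$ \cite{Ham97,CZ06} and $n\ge12$ \cite{Bre19}, and the homeomorphism is due to Micallef and Moore \cite{MM88}. We need (c) only for Theorem \ref{AbsIntro}(2).

\begin{proposition}\label{Criterion}
Assume \eqref{Pinch} and let $z(\delta)=\dfrac{4\delta-1}{2(\delta+2)}$.
\begin{enumerate}
\item If $|Z|^2<z(\delta)\kappa$ on $M$, then $M$ is diffeomorphic to a spherical space form.
\item If $|Z|^2<\frac29(4\delta-1)\kappa$ on $M$, then $\tg$ has positive isotropic curvature.
\end{enumerate}
\end{proposition}

\begin{proof}
Writing $Z_i=\ip Z{e_i}$, we have
\[
\mathcal I_{\lambda,\mu}(B\circ\tg)=(1+\lambda^2)(1+\mu^2)|Z|^2+(1+\lambda^2)(Z_1^2+\mu^2Z_2^2)+(1+\mu^2)(Z_3^2+\lambda^2Z_4^2).
\]
Applying (a) to $S$ in \eqref{Sdef}, we obtain
\begin{equation}\label{Ibound}
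\mathcal I_{\lambda,\mu}(\tilde R)\ge(1+\lambda^2)(1+\mu^2)(\delta\kappa-|Z|^2)-\big(1+\max\{\lambda^2,\mu^2\}\big)|Z|^2-\tfrac43|\lambda\mu|\eps\kappa .
\end{equation}
For $\lambda=\mu=1$ the right side is $\frac43(4\delta-1)\kappa-6|Z|^2$, which proves (2).

For (1), write $z=z(\delta)$. Then
\[
\delta-2z=\frac{\eps^2}{\delta+2},\qquad \delta-z=\frac{2\delta^2+1}{2(\delta+2)} .
\]
The product of these numbers is at least $\eps^2/9$, because $9(2\delta^2+1)-2(\delta+2)^2=(4\delta-1)^2$. The right side of \eqref{Ibound} is symmetric in $\lambda$ and $\mu$, so we may assume $|\mu|\ge|\lambda|$. By the arithmetic-geometric mean inequality,
\begin{align*}
\kappa^{-1}\mathcal I_{\lambda,\mu}(\tilde R)&>(1+\mu^2)\big((\delta-2z)+\lambda^2(\delta-z)\big)-\tfrac43|\lambda\mu|\eps\\
&\ge2|\mu|\cdot\tfrac23|\lambda|\eps-\tfrac43|\lambda\mu|\eps=0 .
\end{align*}
Now (b) applies.
\end{proof}

\section{Gradient estimate}

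Inequality \eqref{Hbound} gives no information about the trace of $H$, so it does not bound the second derivative of $\phi$ along a geodesic. It does control the component of $Z$ normal to the geodesic. We therefore follow $\phi$ along geodesic circles.

Fix $p$ with $Z(p)=me_1$, where $m>0$ and $|e_1|=1$, and let $e$ be any unit vector perpendicular to $e_1$. For $0\le\theta\le\pi$ set
\[
\gamma_\theta(t)=\exp_p\big(t(\cos\theta\,e_1+\sin\theta\,e)\big),\qquad h(t,\theta)=\phi(\gamma_\theta(t)).
\]
Let $W$ be the parallel field along $\gamma_\theta$ with $W(0)=-\sin\theta\,e_1+\cos\theta\,e$. Then $J=\partial_\theta\gamma_\theta$ is the normal Jacobi field with $J(0)=0$ and $\dot J(0)=W(0)$. Let $Z^\perp$ be the component of $Z$ normal to $\gp_\theta$.

\begin{lemma}\label{Fan}
Suppose that $\kappa\le\bar\kappa$ and $|\tsec|\le\Lambda^2$ on the ball $B(p,t)$. Then at $\gamma_\theta(t)$,
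\begin{gather}
|J-tW|\le\sigma t,\qquad\text{where }\ \sigma=\frac{\sinh\Lambda t}{\Lambda t}-1,\label{Jest}\\
|Z^\perp+m\sin\theta\,W|\le\tfrac14\eps\bar\kappa t,\label{Zest}\\
\big|\partial_\theta h+m\sin\theta\,\ip JW\big|\le\tfrac14\eps\bar\kappa t\,|J|.\label{hest}
\end{gather}
\end{lemma}

\begin{proof}
In a parallel frame $|J(t)-tW|\le\Lambda^2\int_0^t(t-s)|J(s)|\,ds$. Gronwall's inequality gives $|J(s)|\le\Lambda^{-1}\sinh\Lambda s$, and \eqref{Jest} follows. The field $Z^\perp+m\sin\theta\,W$ vanishes at $t=0$. Its derivative is $(H\gp_\theta)^\perp=(H\gp_\theta-\eta\gp_\theta)^\perp$, so \eqref{Hbound} gives \eqref{Zest}. Finally, $\partial_\theta h=\ip{Z^\perp}J$.
\end{proof}

\begin{proposition}\label{Gradient}
Assume \eqref{Pinch}, and let $\omega=\log\Theta$, $\rho=\kappa_{\max}/\kappa_{\min}$ and $x=4\delta$. If
\begin{equation}\label{osc}
\omega\le\tfrac23\log x\qquad\text{and}\qquad\omega\rho\le\tfrac23x^{2/3}\log x,
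\end{equation}
then $|Z|^2<z(\delta)\kappa$ on $M$.
\end{proposition}

\begin{proof}
Rescale so that $\kappa_{\max}=1$, and let $m=|Z(p)|=\max|Z|$. Put $y=x-1\in(0,3]$, so that $\eps=(3-y)/4$ and $z(\delta)=2y/(9+y)$. If the conclusion fails, then $\omega>0$ and
\begin{equation}\label{contra}
4m^2\rho\ge\frac{8y}{9+y}.
\end{equation}
By \eqref{secbound} we can apply Lemma \ref{Fan} with $\bar\kappa=1$, $\Lambda^2=\max\{1,2m^2\}$ and $t=\omega/(2m)$.

We first bound $\sigma$. From \eqref{osc}, \eqref{contra} and $\log x\le y/\sqrt x$ we get
\[
t^2\le\omega^2\rho\,\frac{9+y}{8y}\le\frac y2\cdot\frac{1+y/9}{(1+y)^{1/3}}\le\frac y2,\qquad
2m^2t^2=\frac{\omega^2}2\le\frac{2y^2}{9x}\le\frac y2 .
\]
Here $(1+y)^{1/3}\ge1+y/9$ on $[0,3]$ by concavity. Thus $(\Lambda t)^2\le y/2\le3/2$. In this range the power series of $\sinh$ gives $\sigma\le0.18(\Lambda t)^2\le0.09y$.

The oscillation of $\phi$ is $\omega/2$. Integrating \eqref{hest} over $[0,\pi]$ and using \eqref{Jest}, we find
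\[
\frac\omega2\ge h(t,0)-h(t,\pi)\ge2mt(1-\sigma)-\frac{\pi\eps}4t^2(1+\sigma).
\]
Substituting $t=\omega/(2m)$ yields
\[
4m^2\le\frac{\pi\eps\omega}2\cdot\frac{1+\sigma}{1-2\sigma}.
\]
Multiply by $\rho$, and use \eqref{contra} and $\omega\rho\le\frac23y(1+y)^{1/6}$. The result is
\[
\frac{32}{9\pi}\le G(y):=\Big(1-\frac y3\Big)\Big(1+\frac y9\Big)(1+y)^{1/6}\,\frac{1+0.09y}{1-0.18y}.
\]
Since $\frac13>0.18$, the function $\log(1-y/3)-\log(1-0.18y)$ is concave on $[0,3)$, and hence so is $\log G$. We have $G(1)<1.106$ and
\[
(\log G)'(1)=-\tfrac12+\tfrac1{10}+\tfrac1{12}+\tfrac9{109}+\tfrac9{41}\in(-0.015,0).
\]
The tangent line at $y=1$ therefore gives $G\le1.106\,e^{0.015}<1.13$ on $[0,3]$. This is a contradiction, because $32/(9\pi)>1.13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DiffIntro}]
In the first case \eqref{Pinch} holds with $\kappa=e^f$ and $\delta=\min\wsec_f$. Then $\rho=\Theta\le x^{2/3}$, which implies \eqref{osc}. In the second case it holds with $\kappa=e^{-3f}$ and $\delta=\min(e^{4f}\,\wsec_f)$. Then $\rho=\Theta^3\le x$ and $\omega\le\frac13\log x$, which implies \eqref{osc} since $x^{1/3}\le2$. In both cases Propositions \ref{Gradient} and \ref{Criterion}(1) finish the proof.
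\end{proof}

\section{Densities of arbitrary oscillation}

In this section we prove Theorem \ref{AbsIntro}. Its hypothesis is \eqref{Pinch} with $\kappa=e^{c\phi}$ and $c=2(1-k)$. Let $\beta$ be the maximum of the scale invariant function $|Z|^2/\kappa$, attained at $p$.

Suppose that $\beta\ge\frac14$. After rescaling $\tg$ and adding a constant to $\phi$, we may assume that
\[
|Z(p)|=1,\qquad\phi(p)=0,\qquad\kappa=\kappa_0e^{c\phi},\qquad\kappa_0=1/\beta\le4 .
\]
Then $|Z|^2\le e^{c\phi}$ on $M$, so $e^{-c\phi/2}$ is Lipschitz with constant $|c|/2$. For $t\le1/(1+|c|)$ it follows that on $B(p,t)$,
\begin{equation}\label{local}
|Z|^2\le e^{c\phi}\le4,\qquad e^{c\phi}=1+O(|c|t),\qquad\tilde R=O(1).
\end{equation}
The last bound comes from \eqref{secbound} by polarization. We use the notation of Lemma \ref{Fan} at $p$, with $m=1$. In particular, $J=tW+O(t^3)$.

The first step is a quantitative form of Schur's lemma.

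\begin{lemma}\label{Schur}
There are absolute constants $\eps_1,C_1>0$ such that, if $\eps\le\eps_1$ and $\beta\ge\frac14$, then $|c|\le C_1\eps$.
\end{lemma}

\begin{proof}
Extend $e_1=Z(p)$ to an orthonormal triple $e_1,e_2,e_3$. Let $D\subset\mathbb R^3$ be the ball of radius $t\le1/(1+|c|)$ about the origin, and define $\Phi:D\to M$ by $\Phi(x)=\exp_p(\sum x_ie_i)$. Let $P_i(x)$ be the parallel translate of $e_i$ along $s\mapsto\Phi(sx)$. Since $\tilde R=O(1)$, integrating the Jacobi equation and the Ricci identity along these geodesics gives
\begin{equation}\label{gauge}
\partial_i\Phi=P_i+O(t^2),\qquad\nabla_{\partial_i}P_j=O(t).
\end{equation}
By \eqref{hest}, $\partial_\theta h=-t\sin\theta+O(t^2)$ along every meridian of $\partial D$ from $(t,0,0)$. Hence $\phi\circ\Phi=\mathrm{const}+x_1+O(t^2)$ on $\partial D$, and the divergence theorem gives
\begin{equation}\label{average}
\frac1{\operatorname{vol}D}\int_D\partial_1(\phi\circ\Phi)\,dx=1+O(t).
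\end{equation}

Let $I=\frac12\tg\circ\tg$ and $E=S-\kappa I$. The sectional curvatures of $E$ lie in $[-\eps\kappa,0]$, so $E=O(\eps\kappa_0)$ by polarization. Define a two-form on $D$ by
\[
\Omega(\partial_i,\partial_j)=E(\partial_i\Phi,\partial_j\Phi,P_2,P_3).
\]
Using \eqref{gauge}, Lemma \ref{Bianchi}, $d\kappa=c\kappa\,d\phi$ and \eqref{local}, and summing cyclically over $\partial_1,\partial_2,\partial_3$, we compute
\begin{align*}
d\Omega(\partial_1,\partial_2,\partial_3)
&=\sum_{\mathrm{cyc}}(\nabla_{\partial_1\Phi}E)(\partial_2\Phi,\partial_3\Phi,P_2,P_3)+O(\eps\kappa_0t)\\
&=-\sum_{\mathrm{cyc}}d\kappa(\partial_1\Phi)\,I(\partial_2\Phi,\partial_3\Phi,P_2,P_3)+O(\eps\kappa_0)\\
&=-c\kappa_0\Big(\partial_1(\phi\circ\Phi)+O\big((1+|c|)t\big)\Big)+O(\eps\kappa_0).
\end{align*}
By Stokes' theorem the average of the left side over $D$ is $O(\eps\kappa_0/t)$. Together with \eqref{average} this gives
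\[
|c|\big(1-C(1+|c|)t\big)\le C\eps/t
\]
for an absolute constant $C\ge1$. The choice $t=1/(2C(1+|c|))$ yields $|c|\le4C^2\eps(1+|c|)$. So we can take $C_1=8C^2$ and $\eps_1=1/C_1$.
\end{proof}

When $c$ is small we need a different argument. If $\beta$ is too large, then $\tg$ is negatively curved at $p$ on planes containing $Z$. Geodesic circles about $p$ are then so long that $\phi$ varies on them by more than its Lipschitz constant allows.

\begin{lemma}\label{Schwarz}
There is an absolute constant $\eps_2\in(0,\eps_1]$ such that $\beta\le\frac35$ whenever $\eps\le\eps_2$.
\end{lemma}

\begin{proof}
Suppose that $\eps\le\eps_1$ and $\beta>\frac35$, so that $2-\kappa_0>\frac13$. By Lemma \ref{Schur}, $|c|\le C_1\eps\le1$. Let $t\le\frac12$ and $j=\ip JW$. From \eqref{local} and Lemma \ref{Fan} we have
\begin{gather}
|h|\le t+O(\eps),\qquad\partial_\theta h=-j\sin\theta+O(\eps),\label{hj}\\
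\kappa=\kappa_0+O(\eps),\qquad\ip ZW=-\sin\theta+O(\eps).\notag
\end{gather}
Put $b=h-t\cos\theta$. Since $j=t+O(t^3)$, \eqref{hj} shows that $\partial_\theta b=O(t^3+\eps)$, that $b(t,0)\le C\eps$, and that $b(t,\pi)\ge-C\eps$. Therefore $b=O(t^3+\eps)$.

The Jacobi equation gives $\ddot\jmath=-t\,\tsec(\gp_\theta,W)+O(t^3)$. By \eqref{secbound} and the inequality $\dot h^2\ge\cos^2\theta+2\dot b\cos\theta$,
\begin{align*}
\ddot\jmath&\ge t\big(2\dot h^2+2\sin^2\theta-\kappa_0\big)-C(t^3+\eps)\\
&\ge(2-\kappa_0)t+4t\,\dot b\cos\theta-C(t^3+\eps).
\end{align*}
Now $j(t)=t+\int_0^t(t-s)\ddot\jmath(s)\,ds$, and integration by parts gives
\[
\int_0^t(t-s)s\,\dot b\,ds=-\int_0^t(t-2s)\,b\,ds=O(t^5+\eps).
\]
Hence $j\ge t+t^3/18-C(t^5+\eps)$. Using \eqref{hj} once more,
\[
2t+C\eps\ge h(t,0)-h(t,\pi)\ge2t+\frac{t^3}9-C(t^5+\eps).
\]
Thus $t^3\le C(t^5+\eps)$ for all $t\le\frac12$. Fixing $t$ with $Ct^2\le\frac12$ gives a positive absolute lower bound for $\eps$. Choose $\eps_2$ below this bound.
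\end{proof}

\begin{proof}[Proof of Theorem \ref{AbsIntro}]
Let $\delta_0=1-\min\{\eps_2,\frac1{20}\}$. If $k\notin(0,2)$, then $|c|\ge2>C_1\eps$, so Lemma \ref{Schur} gives $\beta<\frac14<z(\delta_0)$. Proposition \ref{Criterion}(1) then proves (1). For any $k$, Lemma \ref{Schwarz} gives $\beta\le\frac35<\frac29(4\delta_0-1)$. So $\tg$ has positive isotropic curvature by Proposition \ref{Criterion}(2), and (c) proves (2).
\end{proof}

\section{A Bochner formula and pointwise pinching}

In this section all metric notions refer to $g$, and we identify vectors with one-forms. Put
\[
X=\nabla f,\qquad A=\Hess f+df\otimes df .
\]
Let $\{e_i\}$ be an orthonormal frame, let $\iota_i$ be contraction with $e_i$, and let $\mathcal W$ be the Weitzenb\"ock curvature operator on $q$-forms, so that
\[
\ip{\mathcal W\alpha}\alpha=\sum_{i,j}\ip{\iota_j(\nabla^2_{j,i}-\nabla^2_{i,j})\alpha}{\iota_i\alpha}.
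\]
Define
\[
Q(\alpha)=\ip{\mathcal W\alpha}\alpha+(n-q)\sum_{i,j}A_{ij}\ip{\iota_i\alpha}{\iota_j\alpha}.
\]

The weighted Bochner formulas of Lott \cite{Lot03} and Petersen--Wink \cite{PW20} involve $\Hess f$ alone. To obtain $A$, we use one weight for the harmonic form and another for the integral. This is in the spirit of the formulas for affine connections of Opozda \cite{Opo15} and Li--Xia \cite{LX17}. By weighted Hodge theory (see \cite{Lot03}), each class in $H^q(M;\mathbb R)$ contains a form with $d\alpha=0$ and $d^*(e^{-(n-q+1)f}\alpha)=0$. Equivalently,
\begin{equation}\label{harmonic}
\sum_ie_i\wedge\nabla_i\alpha=0,\qquad\sum_i\iota_i\nabla_i\alpha=(n-q+1)\xi,\qquad\text{where }\xi=\iota_X\alpha .
\end{equation}

\begin{proposition}\label{Bochner}
Suppose that $\alpha$ satisfies \eqref{harmonic}, and let $T_i=\nabla_i\alpha-e_i\wedge\xi$. Then
\[
\int_M\Big(\sum_i|T_i|^2+Q(\alpha)\Big)e^{-(n-q)f}\,d\mathrm{vol}_g=0 .
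\]
\end{proposition}

\begin{proof}
Equations \eqref{harmonic} say that $\sum e_i\wedge T_i=0$ and $\sum\iota_iT_i=0$. Define a vector field by $Y_j=\sum_i\ip{\iota_jT_i}{\iota_i\alpha}$. At a point where the frame is parallel,
\[
\operatorname{div}Y=\sum_{i,j}\ip{\iota_j\nabla_jT_i}{\iota_i\alpha}+\sum_{i,j}\ip{\iota_jT_i}{\iota_i\nabla_j\alpha}.
\]
In the second sum, $\iota_i\nabla_j\alpha=\iota_iT_j+g_{ij}\xi-e_j\wedge\iota_i\xi$. The last two terms contribute nothing, since $\sum\iota_iT_i=0$ and $\iota_j\iota_j=0$. So the second sum is
\[
\sum_{i,j}\ip{\iota_jT_i}{\iota_iT_j}=\sum_i|T_i|^2-\Big|\sum_ie_i\wedge T_i\Big|^2=\sum_i|T_i|^2 .
\]
For the first sum, \eqref{harmonic} gives
\[
\sum_j\iota_j\nabla_jT_i=\sum_j\iota_j(\nabla^2_{j,i}-\nabla^2_{i,j})\alpha+(n-q)\nabla_i\xi+e_i\wedge\sum_j\iota_j\nabla_j\xi ,
\]
and the last term is orthogonal to $\iota_i\alpha$. Since $\iota_X\xi=0$,
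\[
\nabla_i\xi=\iota_{\nabla_iX}\alpha+\iota_X(T_i+e_i\wedge\xi)=\sum_jA_{ij}\iota_j\alpha+\iota_XT_i .
\]
Altogether $\operatorname{div}Y=\sum|T_i|^2+Q(\alpha)+(n-q)g(X,Y)$. The integrand in the statement is therefore the divergence of $e^{-(n-q)f}Y$.
\end{proof}

Berger's estimate for two-forms \cite{Ber60} now carries over without loss.

\begin{proof}[Proof of Theorem \ref{PointIntro}]
Suppose that $\delta K\le\wsec_f\le K$, and let $R$ be the curvature tensor of $g$. The tensor $\hat R=R+\frac12A\circ g$ has sectional curvatures in $[\delta K,K]$. So (a) gives
\begin{equation}\label{BergerR}
|R_{1234}|=|\hat R_{1234}|\le\tfrac23(1-\delta)K
\end{equation}
for every orthonormal four-frame.

Let $\delta=\frac14$ and let $\alpha$ be a two-form. At a given point we can write $\alpha=\sum_{a=1}^\nu\lambda_a\,e_{2a-1}\wedge e_{2a}$ with $\nu=\lfloor n/2\rfloor$. Let $I_a=\{2a-1,2a\}$. The usual formula $\ip{\mathcal W\alpha}\alpha=\sum\mathrm{Ric}_{il}\alpha_{ij}\alpha_{lj}-\frac12\sum R_{ijkl}\alpha_{ij}\alpha_{kl}$ gives
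\[
Q(\alpha)=\sum_a\lambda_a^2\sum_{i\in I_a,\ j\notin I_a}\wsec_f^{\,e_i}(e_j)-2\sum_{a\ne b}\lambda_a\lambda_bR_{2a-1,2a,2b-1,2b}.
\]
The inner sum has $2(n-2)$ terms. Hence, by \eqref{BergerR},
\begin{align*}
K^{-1}Q(\alpha)&\ge\frac{n-2}2\sum_a\lambda_a^2-\sum_{a\ne b}|\lambda_a\lambda_b|\\
&=\Big(\frac n2-\nu\Big)\sum_a\lambda_a^2+\sum_{a<b}\big(|\lambda_a|-|\lambda_b|\big)^2\ge0 .
\end{align*}

Suppose that $b_2(M)\ne0$, and take $\alpha\not\equiv0$ satisfying \eqref{harmonic}. By Proposition \ref{Bochner}, $Q(\alpha)=0$ and $\nabla_W\alpha=W\wedge\iota_X\alpha$ for all $W$. The latter is a linear differential equation along every curve, so $\alpha$ has no zeros. Then $Q(\alpha)=0$ forces $n=2\nu$ and $|\lambda_1|=\dots=|\lambda_\nu|=:\lambda>0$. Thus $\alpha$ is nondegenerate, and $|\iota_V\alpha|^2=\lambda^2$ for all unit vectors $V$. Differentiating in the direction $W$, with $V$ parallel, gives
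\[
\tfrac12W(\lambda^2)=g(V,W)\,\alpha(V,\xi)-g(V,\xi)\,\alpha(V,W).
\]
Taking $V$ perpendicular to $W$ and $\xi$ shows that $\lambda$ is constant. Taking $V=W$ then shows that $\alpha(V,\xi)=0$ for all $V$. By nondegeneracy $\xi=0$, and then $X=0$.

So $f$ is constant and $g$ is weakly pointwise $1/4$-pinched. By \cite{BS08}, such a manifold is locally symmetric or diffeomorphic to a spherical space form. As $M$ is simply connected and positively curved with $b_2\ne0$, it is homothetic to $\mathbb{CP}^{n/2}$. This proves the alternative for (1). A closed simply connected four-manifold with $b_2=0$ is a homotopy sphere, so (2) follows from Freedman's theorem \cite{Fre82}.

For the last statement, let $0<q<n$. The normal form of a two-form and \eqref{BergerR} show that the curvature operator of $\hat R$ is bounded below by $r=\big(\delta-\frac{n-2}3(1-\delta)\big)K$. By the inequality of Gallot and Meyer \cite{GM75}, the Weitzenb\"ock operator of $\hat R$ satisfies $\hat{\mathcal W}\ge q(n-q)r$. In an eigenbasis of $A$, the operator $\hat{\mathcal W}-\mathcal W$ multiplies a basis form $e_I$ by $\frac12\sum_{i\in I,j\notin I}(A_{ii}+A_{jj})$. So the quadratic form $Q(\alpha)-\ip{\hat{\mathcal W}\alpha}\alpha$ is diagonal, with entries $\frac12\sum_{i\in I,j\notin I}(A_{ii}-A_{jj})$. Since $A_{ii}-A_{jj}=\wsec_f^{\,e_i}(e_j)-\wsec_f^{\,e_j}(e_i)\ge-(1-\delta)K$, we get
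\[
Q(\alpha)\ge q(n-q)\Big(1-\frac{2n+5}6(1-\delta)\Big)K|\alpha|^2 .
\]
If $\delta>\frac{2n-1}{2n+5}$, Proposition \ref{Bochner} now gives $b_q(M)=0$.
\end{proof}

\section{Exotic spheres}

We return to the notation of Section 2. Any pair $(\tg,\phi)$ comes from a manifold with density, namely $f=2\phi$ and $g=e^f\tg$. By Proposition \ref{Conformal} it suffices to arrange that $\mathcal K$ takes values in an arbitrarily small neighborhood of $[1,2]$, and then to rescale. The two ends of the sphere come from the following example.

\begin{example}\label{cap}
Let $g_S$ be the unit round metric on $S^{n-1}$. On $\mathbb R^n$ take
\[
\tg=dr^2+w^2g_S,\qquad w=\tanh r,\qquad\phi=\log\cosh r .
\]
This corresponds to the Euclidean metric $g$ with $u=1+|x|^2$. We have $Z=w\,\partial_r$ and $H=w'\tg$. The radial and tangential sectional curvatures of $\tg$ are $2-2w^2$ and $2-w^2$. If $\tau=dr(V)^2+dr(U)^2$, then $\tsec(V,U)=2-w^2-\tau w^2$, and \eqref{Kdef} gives $\mathcal K\equiv2$.
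\end{example}

Between the two ends we spread the gluing map over a long, wide neck. Farrell and Jones \cite{FJ89} used this device in negative curvature. For positive Bakry--\'Emery Ricci curvature on homotopy spheres, see \cite{Li26}.

\begin{proof}[Proof of Theorem \ref{ExoticIntro}]
Write $\Sigma=D^n\cup_\psi D^n$ for a diffeomorphism $\psi$ of $S^{n-1}$, and fix $\zeta\in(0,\frac12)$.

As $r\to\infty$, the difference between the pair in Example \ref{cap} and the pair $(dr^2+g_S,\,r-\log2)$ tends to zero with all derivatives. Interpolating with a fixed cutoff function on a distant unit interval, we obtain a pair on a closed disc with $|\mathcal K-2|\le\zeta$, which near the boundary has $\tg=dr^2+g_S$ and $d\phi=dr$. This is the first cap. The second cap is a copy of it with $\phi$ replaced by a constant minus $\phi$. This replacement only interchanges $V$ and $U$ in \eqref{Kdef}.

Next we choose a smooth path of metrics $g_s$, $0\le s\le1$, on $S^{n-1}$. It should be constant near its ends, run from $g_S$ to $\psi^*g_S$, and satisfy $-\zeta\le\sec_{g_s}\le1$. To obtain it, first expand $g_S$ to $a^2g_S$, then follow the straight segment to $a^2\psi^*g_S$, and finally shrink to $\psi^*g_S$. The curvature lies in $(0,1]$ in the first and last stages, and it tends to zero uniformly in the middle stage as $a\to\infty$.

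On $[0,L]\times S^{n-1}$ put
\[
\tg=dr^2+g_{r/L},\qquad\phi=r+\mathrm{const}.
\]
Then $Z=\partial_r$. As $L\to\infty$, $H$ tends to zero uniformly, and so does the difference between $\tilde R$ and the curvature tensor of the product metric $dr^2+g_s$ at $s=r/L$. Let $\tau=dr(V)^2+dr(U)^2\in[0,1]$. If $\tau<1$, let $\Pi$ be the projection to $TS^{n-1}$ of the plane spanned by $V$ and $U$. Up to an error that tends to zero uniformly,
\[
\mathcal K(V,U)=(1-\tau)\sec_{g_s}(\Pi)+\tau+1,
\]
where the first term is omitted if $\tau=1$. The right side lies in $[1-\zeta,2]$. So $1-2\zeta\le\mathcal K\le2+\zeta$ on the neck when $L$ is large.

Attach the first cap at $r=0$ by the identity. Attach the second at $r=L$ by $\psi$, which is an isometry from $\psi^*g_S$ to $g_S$. Near both seams the metric is a product and $d\phi=dr$, so the additive constants can be chosen to make $\phi$ smooth. We obtain a smooth pair on $\Sigma$ with $1-2\zeta\le\mathcal K\le2+\zeta$. After rescaling,
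\[
\frac{1-2\zeta}{2+\zeta}\le e^f\,\wsec_f\le1,
\]
and the left side exceeds $\delta$ when $\zeta$ is small.
\end{proof}

\end{document}
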